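\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\V}{\mathbf V}
\newcommand{\LL}{\mathbf L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\qn}{\mathfrak q(n)}
\newcommand{\Oint}{\mathcal O^{\ge0}_{\mathrm{int}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
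\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tkone}{\tilde k_{\ol1}}
\newcommand{\teone}{\tilde e_{\ol1}}
\newcommand{\tfone}{\tilde f_{\ol1}}

\title[Queer crystal bases by counting strict words]
{Crystal bases for the quantum queer superalgebra by counting strict words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quantum queer superalgebras, crystal bases, Schur $P$-polynomials}
\subjclass[2020]{17B37, 05E10}

\begin{document}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem for crystal
bases of $U_q(\qn)$-modules in the category $\Oint$, due to Grantcharov,
Jung, Kang, Kashiwara and Kim. A lemma on three consecutive letters bounds
the number of highest weight vectors in $\B^{\otimes N}$, and Sergeev's
character formula shows that the bound is attained. This equality splits the
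crystal basis of $\V^{\otimes N}$ into crystal bases of irreducible modules.
\end{abstract}

\maketitle

\section*{Introduction}

Kashiwara's theory of crystal bases \cite{Kas90,Kas91} attaches to an
integrable representation of a quantum group a colored graph whose connected
components correspond to the irreducible summands. Finite-dimensional
representations of Lie superalgebras need not be semisimple, so one looks for
such a theory among the summands of the tensor powers of the vector
representation $\V$. For $\gl(m|n)$ it was found by Benkart, Kang and
Kashiwara \cite{BKK}. For Olshanski's quantum queer superalgebra $U_q(\qn)$
\cite{Ol}, the relevant category $\Oint$ was studied in \cite{GJKK}, and its
crystal bases were constructed by Grantcharov, Jung, Kang, Kashiwara and Kim
\cite{GJKKK}. Their main theorem \cite[Theorem 4.6]{GJKKK} provides an
essentially unique crystal basis of each irreducible module. It shows that the
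crystal $B(\la)$ has a single highest weight vector, and it decomposes
$\B\otimes B(\la)$, where $\B$ is the crystal of $\V$.

The difficulty lies in the highest weight vectors. They are defined by odd
operators conjugated by the Weyl group action, and these are hard to follow on
words. In \cite[Section 3]{GJKKK}, a necessary and sufficient condition is
obtained through three case analyses and several auxiliary lemmas. This
condition, a general tensor product rule and an argument with central
characters then enter a simultaneous induction on the four parts of the theorem.

Much has since been learned about the crystals themselves. There are tableau
models \cite{AO,GJKKK2,Hi}, and there are explicit rules for the odd operators
on $\gl(n)$-highest weight words \cite{GHPS}. In \cite[Section 1]{GJKKK2} it is
deduced from the main theorem that the lowest weight vectors of
$\B^{\otimes N}$ are the strict reverse lattice permutations, which we call
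\emph{strict words}. We do not know of a second proof of the main theorem
itself.

We prove the whole theorem by starting from the strict words. First, we show
directly that if $b$ is a highest weight vector, then its image under the
longest element of the Weyl group is strict. The reason is that a failure of
strictness for the letters $i,i+1$ is carried by two reflections to a failure
for $i-1,i$, and a failure for $1,2$ is detected by the odd Kashiwara operator.
This bounds the number of highest weight vectors from above. Next, the
character of $\V^{\otimes N}$ gives the same number as a lower bound. Hence the
converse implication needs no combinatorial proof, and every highest weight
vector of the crystal comes from the module. One more comparison of dimensions
splits the crystal basis of $\V^{\otimes N}$ and shows that distinct highest
weight vectors lie in distinct components. There is no induction on $\la$.
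The tensor product rule is needed only with $\V$ as the right-hand factor,
where it requires no estimates along strings.

We take as known the crystal theory of $\gl(n)$ and the facts listed in
Proposition~\ref{prop:known}. These include Sergeev's character formula
\cite{Ser} and the Pieri rule for Schur $P$-polynomials, which replace the
central characters. All of them predate queer crystals. We use the definitions
of \cite{GJKKK} but assume none of its results. Several elementary arguments
are adapted from that paper and proved again here, namely
Lemmas~\ref{lem:clifford}, \ref{lem:arrows}, \ref{lem:stable} and
\ref{lem:unique}, the formulas \eqref{eq:kernel} and \eqref{eq:deltaodd}, and
the idea of comparing a highest weight space with the kernel of the raising
operators. Lowering an index by two reflections is also the method of
\cite[Section 2]{GHPS}. Our contribution is Lemma~\ref{lem:descent}, the
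resulting proof of Proposition~\ref{prop:strict}, and the count in
Proposition~\ref{prop:split}.

Section 1 collects the facts on $\Oint$. Section 2 recalls crystal bases and
constructs one for $\V^{\otimes N}$. Section 3 contains the argument on words.
In Section 4 we decompose $\V^{\otimes N}$ and prove the main theorem, followed
by its corollary for arbitrary modules in $\Oint$.

\section{The quantum queer superalgebra and its tensor modules}

Put $\F=\C((q))$, $\A=\C[[q]]$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. A
\emph{lattice} in an $\F$-vector space is the $\A$-span of a basis. Modules,
lattices and subspaces are $\Z_2$-graded and homomorphisms are even (see,
however, Remark~\ref{rem:ungraded}). We write $\Pi M$ for $M$ with the same
action and the opposite grading. Fix $n\ge2$ and let $I=\{1,\dots,n-1\}$. A
weight is written $\mu=\sum_{j=1}^n\mu_j\ep_j$ with $\mu_j\in\Z$, and
$|\mu|=\sum_j\mu_j$. Weights are ordered by means of the simple roots
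$\alpha_i=\ep_i-\ep_{i+1}$. The Weyl group $W=\mathfrak S_n$ has simple
reflections $s_i$ and longest element $w_0$.

Let $U=U_q(\qn)$, with the presentation of \cite[Definition 1.1]{GJKKK}. Its
even generators $e_i,f_i,q^{\pm k_j}$ ($i\in I$, $1\le j\le n$) satisfy the
relations of $U_q(\gl(n))$. Its odd generators $e_{\ol i},f_{\ol i},k_{\ol j}$
have weights $\alpha_i,-\alpha_i,0$. Of the other relations we shall use only
\begin{gather}
k_{\ol j}^2=\frac{q^{2k_j}-q^{-2k_j}}{q^2-q^{-2}},\qquad
k_{\ol i}k_{\ol j}=-k_{\ol j}k_{\ol i}\quad(i\ne j),\label{eq:kk}\\
k_{\ol i}f_i=qf_ik_{\ol i}-f_{\ol i}q^{k_i},\qquad
f_if_{\ol i}=f_{\ol i}f_i,\label{eq:kf}\\
e_if_{\ol i}-f_{\ol i}e_i=k_{\ol i}q^{-k_{i+1}}-k_{\ol{i+1}}q^{-k_i}.
\label{eq:ef}
\end{gather}
Tensor products are formed with the usual sign rule and the comultiplication
\begin{equation}\label{eq:delta}
\begin{aligned}
\Delta(q^{k_j})&=q^{k_j}\otimes q^{k_j},&
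\Delta(e_i)&=e_i\otimes q^{k_{i+1}-k_i}+1\otimes e_i,\\
\Delta(k_{\ol1})&=k_{\ol1}\otimes q^{k_1}+q^{-k_1}\otimes k_{\ol1},\quad&
\Delta(f_i)&=f_i\otimes1+q^{k_i-k_{i+1}}\otimes f_i.
\end{aligned}
\end{equation}

The \emph{vector representation} $\V$ is the sum of an even and an odd copy of
the vector representation of $U_q(\gl(n))$, with standard bases $(v_j)$ and
$(v_{\ol j})$. Let $J$ be the odd involution $v_j\leftrightarrow v_{\ol j}$.
Then $e_{\ol i}$ and $f_{\ol i}$ act as $Je_i$ and $Jf_i$, while $k_{\ol j}$
acts as $J$ in weight $\ep_j$ and as zero in the other weights.

The category $\Oint$ consists of the finite-dimensional weight modules $M$ such
that every weight $\mu$ of $M$ has $\mu_j\ge0$ for all $j$, and
$k_{\ol j}M_\mu=0$ whenever $\mu_j=0$. A \emph{highest weight module} of
highest weight $\la$ is a module $M$ generated by $M_\la$ with
$e_iM_\la=e_{\ol i}M_\la=0$ for $i\in I$. It need not be irreducible. Let
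$\La^+$ be the set of \emph{strict partitions}, that is, of weights with
$\la_1>\dots>\la_r>0$ and $\la_j=0$ for $j>r$, where $0\le r\le n$. We write
$r=\ell(\la)$. The Schur $P$-polynomial
\[
P_\la=\frac1{(n-r)!}\sum_{w\in W}w\Bigl(\xi^\la
\prod_{i\le r,\ i<j\le n}\frac{\xi_i+\xi_j}{\xi_i-\xi_j}\Bigr)
\]
has leading term $\xi^\la$, so the $P_\la$ are linearly independent. We put
$\ch M=\sum_\mu(\dim M_\mu)\xi^\mu$.

\begin{prop}[\cite{GJKK,Mac,Ser}]\label{prop:known}\hfill
\begin{enumerate}[{\rm(a)}]
\item $U=U^-U^0U^+$, where the three factors are generated by
$\{f_i,f_{\ol i}\}$, $\{q^{\pm k_j},k_{\ol j}\}$ and $\{e_i,e_{\ol i}\}$.
\item $\Oint$ is semisimple and closed under tensor products. Up to $\Pi$, its
irreducible objects are highest weight modules $V(\la)$, one for each
$\la\in\La^+$.
\item $\ch V(\la)=(\dim V(\la)_\la)\,P_\la$.
\item $(\xi_1+\dots+\xi_n)P_\la=\sum_jP_{\la+\ep_j}$, summed over all $j$ with
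$\la+\ep_j\in\La^+$.
\end{enumerate}
\end{prop}

For (a) and (b) see \cite{GJKK}, in particular Theorem 2.3, Proposition 6.2 and
Theorem 6.5. Part (c) is Sergeev's formula \cite{Ser} combined with the
classical limit theorem \cite[Section 5]{GJKK}. Part (d) is the one-box case of
\cite[III, (8.15)]{Mac}.

\begin{remark}
The ground field in \cite{GJKK} is $\C(q)$, and the passage to $\F$ is
harmless. By (a), the objects of $\Oint$ whose weights satisfy $|\mu|=N$ are
the finite-dimensional modules over a finite-dimensional quotient of $U$
defined over $\C(q)$. In characteristic zero this quotient stays semisimple
under extension of scalars. An irreducible module of highest weight $\la$ then
becomes a sum of copies of $V(\la)$ and $\Pi V(\la)$.
\end{remark}

For $X\in\Oint$, let $X^\la$ be the sum of its irreducible submodules of
highest weight $\la$. It is a highest weight module or zero, and
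\begin{equation}\label{eq:char}
X=\bigoplus_{\la\in\La^+}X^\la,\qquad
\ch X=\sum_{\la\in\La^+}\dim(X^\la)_\la\cdot P_\la.
\end{equation}

Let $M\in\Oint$ be a highest weight module of highest weight $\la$, and let
$r=\ell(\la)$. On $M_\la$ we have $k_{\ol j}=0$ for $j>r$. By \eqref{eq:kk},
the operators
\[
t_j=\Bigl(\frac{1-q^{4\la_j}}{1-q^4}\Bigr)^{-1/2}q^{\la_j-1}k_{\ol j}
\qquad(1\le j\le r)
\]
anticommute and have square $1$. Here the square root is taken in $1+q\A$.
Thus $M_\la$ is a module over the complex Clifford superalgebra $\Cl_r$ on $r$
generators, which is semisimple. A \emph{Clifford lattice} is a $\Cl_r$-stable
lattice in $M_\la$.

\begin{lemma}[{cf.\ \cite[Proposition 2.15]{GJKKK}}]\label{lem:clifford}
Let $K\subset M_\la$ be a Clifford lattice.
\begin{enumerate}[{\rm(a)}]
\item Let $K/qK=\bigoplus_sE_s$ be a decomposition into nonzero
$\Cl_r$-modules. Then $M$ is a direct sum of highest weight modules $M_s$ such
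that $K=\bigoplus_s(K\cap M_s)$ and $K\cap M_s$ has image $E_s$ in $K/qK$. If
$E_s$ is irreducible, so is $M_s$.
\item Every Clifford lattice $K'$ is the image of $K$ under an automorphism
of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:known}(a), an $\F\otimes\Cl_r$-submodule
$E\subset M_\la$ satisfies $(UE)_\la=E$. Every $U$-submodule of $M$ is also a
quotient of $M$, so it is generated in weight $\la$. Hence $E\mapsto UE$ is an
isomorphism between the ordered sets of submodules of $M_\la$ and of $M$.

Choose a $\Cl_r$-linear section $\sigma$ of $K\to K/qK$. It induces an
isomorphism $\A\otimes_\C(K/qK)\simeq K$, and (a) holds with
$M_s=U\sigma(E_s)$.

The $\Cl_r$-modules $K/qK$ and $K'/qK'$ are isomorphic, since both become
$M_\la$ after extending scalars to $\F$. So $K'=\psi(K)$ for an
$\F\otimes\Cl_r$-linear automorphism $\psi$ of $M_\la$. By the first paragraph,
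the graph of $\psi$ generates a submodule of $M\oplus M$ complementary to both
summands. This is the graph of an automorphism of $M$ extending $\psi$.
\end{proof}

\section{Crystal bases and tensor powers}

Let $M\in\Oint$ and $f_i^{(m)}=f_i^m/([1]\cdots[m])$. The \emph{Kashiwara
operators} $\te_i,\tf_i$ $(i\in I)$ are the usual ones. They send a nonzero
vector $f_i^{(m)}u$, where $u$ is a weight vector with $e_iu=0$, to
$f_i^{(m-1)}u$ and $f_i^{(m+1)}u$, with $f_i^{(-1)}=0$. The odd ones are
\begin{gather*}
\tkone=q^{k_1-1}k_{\ol1},\\
\teone=-(e_1k_{\ol1}-qk_{\ol1}e_1)q^{k_1-1},\qquad
\tfone=-(k_{\ol1}f_1-qf_1k_{\ol1})q^{k_2-1}.
\end{gather*}
All these operators commute with homomorphisms and preserve submodules. Put
$\ol I=I\sqcup\{\ol1\}$.

\begin{definition}[\cite{GJKKK}]\label{def:cb}
A \emph{crystal basis} of $M$ is a triple $(L,B,(l_b)_{b\in B})$ with the
following properties.
\begin{enumerate}[{\rm(a)}]
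\item $L$ is a lattice in $M$. It is the sum of its weight spaces and is stable
under $\tkone$ and under $\te_i,\tf_i$ $(i\in\ol I)$.
\item $B$ is the crystal of a finite-dimensional integrable
$U_q(\gl(n))$-module. It carries further maps
$\teone,\tfone\colon B\to B\sqcup\{0\}$ of weights $\alpha_1,-\alpha_1$, and
$\tfone b=b'$ is equivalent to $b=\teone b'$ for $b,b'\in B$.
\item $L/qL=\bigoplus_{b\in B}l_b$, where $l_b$ is a nonzero $\tkone$-stable
subspace of weight $\wt b$.
\item Each $\tilde x\in\{\te_i,\tf_i\mid i\in\ol I\}$ kills $l_b$ if
$\tilde xb=0$, and maps it isomorphically onto $l_{\tilde xb}$ otherwise.
\end{enumerate}
\end{definition}

A \emph{component} of $B$ means a connected component for the arrows of all
colors in $\ol I$. A \emph{$\gl(n)$-component} uses only the colors in $I$.

On elements of weight $\mu$, either of $M$ or of $B$, let $S_i$ act as
$\tf_i^{\,m}$ if $m=\mu_i-\mu_{i+1}\ge0$, and as $\te_i^{\,-m}$ if $m\le0$.
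This is an involution carrying weight $\mu$ to $s_i\mu$. It preserves $L$ and
maps $l_b$ onto $l_{S_ib}$. On $B$ the $S_i$ define an action $w\mapsto S_w$ of
$W$ \cite{Kas94}. The permutation $w_i=s_2\cdots s_is_1\cdots s_{i-1}$ sends
$i,i+1$ to $1,2$. On both $M$ and $B$ we put
\[
\te_{\ol i}=(S_2\cdots S_iS_1\cdots S_{i-1})^{-1}\,\teone\,
(S_2\cdots S_iS_1\cdots S_{i-1}).
\]
We call $\te_i,\te_{\ol i}$ $(i\in I)$ the \emph{raising operators}. They raise
weights by $\alpha_i$. An element of $B$ killed by all of them is a
\emph{highest weight vector}. Every component contains one, namely any of its
elements of maximal weight. Each raising operator has property (d) of
Definition~\ref{def:cb} and is injective on the elements of $B$ that it does
not kill. Therefore
\begin{equation}\label{eq:kernel}
\{v\in L/qL\mid\te_iv=\te_{\ol i}v=0\text{ for all }i\in I\}
=\bigoplus_{b\text{ highest weight}}l_b.
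\end{equation}

For a submodule $Y\subset M$, let $\ol Y$ be the image of $L\cap Y$ in $L/qL$,
and put $l_b^Y=\ol Y\cap l_b$. The space $\ol Y\simeq(L\cap Y)/q(L\cap Y)$ is
stable under the Kashiwara operators, and $\dim_\C\ol Y_\mu=\dim_\F Y_\mu$ for
all $\mu$. We say that $Y\neq0$ is \emph{supported on} a component $C$ if
$\ol Y=\bigoplus_{b\in C}l_b^Y$.

\begin{lemma}[{cf.\ \cite[Lemma 4.3]{GJKKK}}]\label{lem:arrows}
If $b'=\tf_ib\ne0$ with $i\in\ol I$, then $\tf_i\colon l_b^Y\to l_{b'}^Y$ and
$\te_i\colon l_{b'}^Y\to l_b^Y$ are isomorphisms. Consequently, if $Y$ is
supported on $C$, then $(L\cap Y,C,(l_b^Y)_{b\in C})$ is a crystal basis of $Y$.
\end{lemma}

\begin{proof}
Both maps are injective, so both are bijective. In particular $\dim l_b^Y$ is
constant on $C$, and it is nonzero if $Y$ is supported on $C$. The other axioms
are inherited from $M$.
\end{proof}

Let $\LL=\bigoplus_a(\A v_a\oplus\A v_{\ol a})$ and
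$l_a=\C v_a\oplus\C v_{\ol a}$. Let $\B=\{1,\dots,n\}$ be the crystal with
arrows $\tf_i(i)=i+1$ and $\tfone(1)=2$. The tensor product of two crystals is
Kashiwara's tensor product of $\gl(n)$-crystals, with the following odd
operators. They act on the first factor of $b_1\otimes b_2$ if
$(\wt b_2)_1=(\wt b_2)_2=0$, and on the second factor otherwise. This product
is associative.

We write elements of $\B^{\otimes N}$ as words. The rules then read as follows.
For $i\in I$, regard each letter $i$ as an opening bracket and each $i+1$ as a
closing bracket, and call matched brackets \emph{$i$-paired}. The operator
$\te_i$ turns the rightmost unpaired $i+1$ into $i$, and $\tf_i$ turns the
leftmost unpaired $i$ into $i+1$. The operators $\teone,\tfone$ act, as in
$\B$, on the last letter belonging to $\{1,2\}$. In each case the result is $0$
if there is no such letter.

\begin{prop}\label{prop:tensor}
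For $b=a_1\cdots a_N$ put $l_b=l_{a_1}\otimes\dots\otimes l_{a_N}$. Then
$(\LL^{\otimes N},\B^{\otimes N},(l_b))$ is a crystal basis of
$\V^{\otimes N}$, and $\dim l_b=2^N$.
\end{prop}

\begin{proof}
Over $U_q(\gl(n))$, the module $\V^{\otimes N}$ is a sum of $2^N$ copies of the
$N$-th tensor power of the vector representation. So the assertions on the even
operators follow from Kashiwara's tensor product theorem \cite{Kas91}.

For the odd operators we use induction on $N$, the case $N=0$ being trivial.
Expanding their definitions with \eqref{eq:delta} gives
\begin{equation}\label{eq:deltaodd}
\begin{aligned}
\Delta(\tkone)&=\tkone\otimes q^{2k_1}+1\otimes\tkone,\\
\Delta(\teone)&=\teone\otimes q^{k_1+k_2}+1\otimes\teone
 -(1-q^2)\,\tkone\otimes e_1q^{2k_1},\\
\Delta(\tfone)&=\tfone\otimes q^{k_1+k_2}+1\otimes\tfone
 -(1-q^2)\,\tkone\otimes f_1q^{k_1+k_2-1}.
\end{aligned}
\end{equation}
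The first formula proves the assertions on $\tkone$. On $\V$ we have
$\teone=Je_1$, $\tfone=Jf_1$, $e_1q^{2k_1}=e_1$ and $f_1q^{k_1+k_2-1}=f_1$.
Hence, for $x=e$ or $f$, we have on $\V^{\otimes(N-1)}\otimes\V$
\[
\Delta(\tilde x_{\ol1})=\tilde x_{\ol1}\otimes q^{k_1+k_2}
+\Theta\circ(1\otimes x_1),\qquad
\Theta=1\otimes J-(1-q^2)\,\tkone\otimes1.
\]
Thus the lattice is stable. The two terms of $\Theta$ anticommute, and
$\tkone^2=(1-q^{4k_1})/(1-q^4)$. So, modulo $q$, the operator $\Theta$
preserves each $l_b\otimes l_a$ and has square $1$ or $2$ there. In particular
it is invertible there. Modulo $q$, the operator $\Delta(\tilde x_{\ol1})$ acts
on $l_b\otimes l_a$ as $\tilde x_{\ol1}\otimes1$ if $a\ge3$, and as
$\Theta\circ(1\otimes x_1)$ if $a\le2$. This is the required rule.
\end{proof}

\section{Highest weight vectors and strict words}

For a word $z$, let $d_i(z)$ be the number of its letters $i+1$ minus the
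number of its letters $i$.

\begin{definition}[cf.\ \cite{GJKKK2}]
A word is \emph{$i$-strict} if $d_i(z)>0$ for every suffix $z$ containing the
letter $i$. It is \emph{strict} if it is $i$-strict for all $i\in I$.
\end{definition}

Thus a word is strict exactly when $w_0\wt z\in\La^+$ for each of its suffixes
$z$. Let $g_\la$ be the number of sequences in $\La^+$ that go from $0$ to
$\la$ by adding one of the $\ep_j$ at each step. A word is determined by the
weights of its suffixes, so there are exactly $g_\la$ strict words of weight
$w_0\la$. We have $g_\la\ge1$ for $\la\in\La^+$, since lowering the last
nonzero part by $1$ preserves $\La^+$.

We note two consequences of the bracket rule.
\begin{enumerate}[{\rm(B1)}]
\item $\tf_ix=0$ if and only if every letter $i$ of $x$ is $i$-paired, that is,
if and only if $d_i(z)\ge0$ for all suffixes $z$. In this case $S_i$ turns all
the unpaired letters $i+1$ into $i$.
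\item If $\tf_ix=0$, then $x$ fails to be $i$-strict if and only if it contains
$i+1$ and its last letter $i+1$ is $i$-paired.
\end{enumerate}
To see (B2), note that if the last $i+1$ is paired, then the suffix starting at
its partner has $d_i=0$. If it is unpaired, then a suffix containing $i$
contains this letter as well as the partners of all its letters $i$, so
$d_i>0$. If there is no $i+1$, there is no $i$ either.

\begin{lemma}\label{lem:descent}
Let $2\le i\le n-1$. Suppose that $x$ is $j$-strict for all $j<i$ but not
$i$-strict, and that $\tf_ix=0$. Then $S_iS_{i-1}x$ is $j$-strict for all
$j<i-1$ but not $(i-1)$-strict.
\end{lemma}

\begin{proof}
Put $x'=S_{i-1}x$ and $x''=S_ix'$. For a suffix $z$ of $x$, let $z'$ and $z''$
be the suffixes of $x'$ and $x''$ of the same length. By (B1), $x'$ arises from
$x$ by turning the $(i-1)$-unpaired letters $i$ into $i-1$. This does not
decrease $d_i$ on any suffix, so $\tf_ix'=0$. Hence $x''$ arises from $x'$ by
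turning the $i$-unpaired letters $i+1$ into $i$. In passing from $x$ to $x''$,
no letter smaller than $i-1$ is created and no letter smaller than $i$ is
changed. So $x''$ is $j$-strict for $j<i-1$.

By assumption, $x$ has a suffix $z$ which contains $i$ and has $d_i(z)=0$. Let
$m$ be the number of letters of $z$ changed by $S_{i-1}$. The last $i$ of $x$
is one of them by (B2), so $m\ge1$. Let $u$ be the suffix starting at the
leftmost of these $m$ letters. No $(i-1)$-pair encloses an unpaired $i$. Hence
the letters $i-1$ and $i$ of $u$ consist of whole pairs and $m$ unpaired
letters $i$, and
\[
d_{i-1}(u')=-m.
\]
On the other hand $d_i(z')=m$, and each letter $i$ of $z'$ is $i$-paired with a
letter of $z'$. So $S_i$ changes at most $m$ letters of $z'$, and hence at most
$m$ letters of $u'$. Therefore $d_{i-1}(u'')\le0$. Since $u''$ begins with
$i-1$, the word $x''$ is not $(i-1)$-strict.
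\end{proof}

\begin{example}
For $i=2$ and $x=132233$ we have $x'=132133$ and $x''=122132$. The suffix
$z=2233$ gives $m=1$, $u=233$ and $u''=132$.
\end{example}

\begin{prop}\label{prop:strict}
If $b\in\B^{\otimes N}$ is a highest weight vector, then $S_{w_0}b$ is strict.
\end{prop}

\begin{proof}
The word $x=S_{w_0}b$ has the lowest weight in its $\gl(n)$-component $D$.
Suppose that it is not strict, and let $k$ be the least index for which it is
not $k$-strict. Put $x_k=x$ and $x_{i-1}=S_iS_{i-1}x_i$ for $i=k,\dots,2$. Then
$x_i=S_{\pi_i}x$, where $\pi_i\in W$ sends $k,k+1$ to $i,i+1$. The weights of
$D$ form a $W$-stable set, so $\wt x_i-\alpha_i=\pi_i(\wt x-\alpha_k)$ is not
among them. Hence $\tf_ix_i=0$ for $1\le i\le k$.

Repeated use of Lemma~\ref{lem:descent} now shows that $x_1$ is not $1$-strict.
By (B1) and (B2), its last letter in $\{1,2\}$ is a paired $2$, which $S_1$
leaves unchanged. Thus $\teone S_wb\ne0$ for $w=s_1\pi_1w_0$. The permutation
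$w$ sends $n-k,n-k+1$ to $1,2$, as does $w_{n-k}$. So $S_{w_{n-k}}b$ is
obtained from $S_wb$ by operators $S_j$ with $j\ge3$, which do not affect the
letters $1$ and $2$. Hence $\te_{\ol{n-k}}\,b\ne0$, a contradiction.
\end{proof}

\section{Existence and uniqueness}

We begin with two lemmas on highest weight spaces. Then we decompose
$\V^{\otimes N}$ and read off the main theorem.

\begin{lemma}[{cf.\ \cite[Lemma 4.1]{GJKKK}}]\label{lem:stable}
Let $(L,B,(l_b))$ be a crystal basis of $X\in\Oint$, and let $M\subset X$ be a
highest weight submodule of highest weight $\la$, with $r=\ell(\la)$. Then
$L\cap M_\la$ is a Clifford lattice, and $l_b^M$ is $\Cl_r$-stable for every
$b\in B_\la$.
\end{lemma}

\begin{proof}
Let $v\in M_\mu$, where $m=\mu_i-\mu_{i+1}\ge1$ and $M_{\mu+\alpha_i}=0$. Write
$f_{\ol i}v=u_0+f_iu_1$, with $u_0\in M_{\mu-\alpha_i}$ and $u_1\in M_\mu$
killed by $e_i$. Then $f_i^{(m-1)}u_0=0$ and $e_if_{\ol i}v=[m]u_1$, so
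$f_i^{(m-1)}f_{\ol i}v=f_i^{(m)}e_if_{\ol i}v$. Using first \eqref{eq:kf} and
then \eqref{eq:ef}, we get
\begin{align*}
k_{\ol i}f_i^{(m)}v
&=q^mf_i^{(m)}k_{\ol i}v-q^{\mu_i}f_i^{(m-1)}f_{\ol i}v\\
&=f_i^{(m)}\bigl(q^mk_{\ol i}-q^{\mu_i}e_if_{\ol i}\bigr)v
=f_i^{(m)}k_{\ol{i+1}}v.
\end{align*}
That is, $k_{\ol i}S_i=S_ik_{\ol{i+1}}$ on $M_\mu$.

For $i<j\le r$ this applies to $\mu=s_{i+1}\cdots s_{j-1}\la$. Indeed,
$m=\la_i-\la_j\ge1$, and $\mu+\alpha_i$ is $W$-conjugate to
$\la+\ep_i-\ep_j$, which is not a weight of $M$. Hence
\[
q^{\la_j-1}k_{\ol j}=S_{j-1}\cdots S_1\,\tkone\,S_1\cdots S_{j-1}
\quad\text{on }M_\la.
\]
The right-hand side preserves $L$, $M$ and each $l_b$. The left-hand side
differs from $t_j$ by a factor in $1+q\A$.
\end{proof}

Call a crystal basis of a highest weight module of highest weight $\la$
\emph{standard} if $B$ is connected and $B_\la$ has exactly one element. By a
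\emph{monomial} we mean a product of operators $\te_i,\tf_i$ $(i\in\ol I)$.

\begin{lemma}[{cf.\ \cite[Lemmas 4.2 and 4.4]{GJKKK}}]\label{lem:unique}
Let $(L,B,(l_b))$ be a standard crystal basis of $M$. Then the spaces $l_b$ are
the nonzero images of $L_\la/qL_\la$ under monomials, and $L$ is the sum of the
images of $L_\la$ under monomials. Any two standard crystal bases of $M$ are
related by an automorphism of $M$ and an isomorphism of their crystals.
\end{lemma}

\begin{proof}
The assertion on the $l_b$ holds because $B$ is connected. The assertion on $L$
follows by Nakayama's lemma. So $L_\la$ determines $L$, the subspaces $l_b$ and
the arrows between them. By Lemmas~\ref{lem:stable} and \ref{lem:clifford}(b),
$L_\la$ is unique up to an automorphism of $M$.
\end{proof}

\begin{prop}\label{prop:split}
Equip $T=\V^{\otimes N}$ with the crystal basis of
Proposition~{\rm\ref{prop:tensor}}.
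\begin{enumerate}[{\rm(a)}]
\item A word $b$ is a highest weight vector if and only if $S_{w_0}b$ is strict.
\item Each component $C$ of $\B^{\otimes N}$ contains exactly one highest
weight vector $b$. Call $\la=\wt b$ the \emph{type} of $C$. Then $C_\la=\{b\}$,
and some irreducible submodule of $T$ of highest weight $\la$ is supported
on $C$.
\item $\ol{T^\la}$ is the sum of the spaces $l_c$ with $c$ in a component of
type $\la$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H$ be the set of highest weight vectors. By Proposition~\ref{prop:strict},
their weights lie in $\La^+$, and $|H_\la|\le g_\la$. By
Proposition~\ref{prop:known}(d),
\[
\ch T=2^N(\xi_1+\dots+\xi_n)^N=2^N\sum_{|\la|=N}g_\la P_\la.
\]
So $\dim(T^\la)_\la=2^Ng_\la$ for $|\la|=N$, by \eqref{eq:char}. The raising
operators kill $(T^\la)_\la$, and \eqref{eq:kernel} gives
\begin{equation}\label{eq:top}
(\ol{T^\la})_\la\subset\bigoplus_{b\in H_\la}l_b.
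\end{equation}
The left-hand side has dimension $2^Ng_\la$, and the right-hand side has
dimension $2^N|H_\la|\le2^Ng_\la$. Hence \eqref{eq:top} is an equality and
$|H_\la|=g_\la$. This proves (a).

By Lemma~\ref{lem:stable}, each $l_b$ in \eqref{eq:top} is now a
$\Cl_{\ell(\la)}$-module. Write it as a direct sum of irreducible modules
$E_{b,s}$. Lemma~\ref{lem:clifford}(a), applied to each $T^\la$, gives
\[
T=\bigoplus_{b\in H}\bigoplus_sY_{b,s},
\]
where $Y_{b,s}$ is irreducible of highest weight $\wt b$ and
$(\ol{Y_{b,s}})_{\wt b}=E_{b,s}$. Let $C(b)$ be the component of $b\in H$. We
have
\begin{equation}\label{eq:spread}
l_c=\bigoplus_sl_c^{Y_{b,s}}\qquad\text{for all }c\in C(b),
\end{equation}
with all summands nonzero. Indeed, this holds for $c=b$, and it passes along
arrows in both directions by Lemma~\ref{lem:arrows}.

Every component meets $H$. So, by \eqref{eq:spread}, the subspaces
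\begin{equation}\label{eq:support}
\bigoplus_{c\in C(b)}l_c^{Y_{b,s}}\subset\ol{Y_{b,s}}
\end{equation}
together span $\ol T$. Since $\sum_{b,s}\dim\ol{Y_{b,s}}=\dim\ol T$, each
inclusion \eqref{eq:support} is an equality, and
$\ol T=\bigoplus_{b,s}\ol{Y_{b,s}}$. Thus $Y_{b,s}$ is supported on $C(b)$. Its
highest weight space reduces into $l_b$, so $b$ is the only element of $C(b)$
of weight $\wt b$.

If $b\ne b'$ in $H$ lay in the same component, then \eqref{eq:spread} would put
$l_b$ inside both $\bigoplus_s\ol{Y_{b,s}}$ and $\bigoplus_s\ol{Y_{b',s}}$.
These two spaces meet in zero, so (b) is proved. Finally,
$\ol{T^\la}=\bigoplus_{b\in H_\la,\,s}\ol{Y_{b,s}}$ by comparing dimensions,
and (c) follows from \eqref{eq:spread} and the equality in \eqref{eq:support}.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 4.6]{GJKKK}}]\label{th:main}
Let $\la\in\La^+$, and let $j$ range over the indices with
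$\la+\ep_j\in\La^+$.
\begin{enumerate}[{\rm(a)}]
\item An irreducible highest weight module $M$ of highest weight $\la$ has a
crystal basis $(L,B,(l_b))$ with $B$ connected and $B_\la=\{b_\la\}$. It is
unique up to an automorphism of $M$. Up to isomorphism, the crystal $B=B(\la)$
depends only on $\la$.
\item The only highest weight vector of $B(\la)$ is $b_\la$.
\item The highest weight vectors of $\B\otimes B(\la)$ are exactly the elements
$1\otimes\tf_1\cdots\tf_{j-1}b_\la$.
\item Let $M\in\Oint$ be any highest weight module of highest weight $\la$,
with a crystal basis $(L,B(\la),(l_c))$, so that $l_{b_\la}=L_\la/qL_\la$. Put
$l_{a\otimes c}=l_a\otimes l_c$.
\begin{enumerate}[{\rm(i)}]
\item $\V\otimes M=\bigoplus_jM_j$, where $M_j$ is a highest weight module of
highest weight $\la+\ep_j$ and $\dim(M_j)_{\la+\ep_j}=2\dim M_\la$.
\item Put $L_j=(\LL\otimes L)\cap M_j$, and let $B_j$ be the set of
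$b\in\B\otimes B(\la)$ with $l_b\subset L_j/qL_j$. Then
$\B\otimes B(\la)=\coprod_jB_j$ and $L_j/qL_j=\bigoplus_{b\in B_j}l_b$.
\item $(L_j,B_j,(l_b)_{b\in B_j})$ is a crystal basis of $M_j$.
\item $B_j\simeq B(\la+\ep_j)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1:} proof of (a) and (b). Let $N=|\la|$. Since $g_\la\ge1$,
Proposition~\ref{prop:split} gives a component $C\subset\B^{\otimes N}$ of type
$\la$ and an irreducible submodule $Y\subset\V^{\otimes N}$ of highest weight
$\la$ supported on $C$. By Lemma~\ref{lem:arrows},
$(\LL^{\otimes N}\cap Y,C,(l_c^Y))$ is a standard crystal basis of $Y$, and
hence also of $\Pi Y$.

Any highest weight module $M\in\Oint$ of highest weight $\la$ is a direct sum
of copies of $Y$ and $\Pi Y$. Take the direct sum of their lattices and, for
each $c\in C$, the direct sum of their spaces $l_c^Y$. This is a standard
crystal basis of $M$ with crystal $C$. By Lemma~\ref{lem:unique}, it is the only
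one up to an automorphism. This proves (a), with $B(\la)\simeq C$ for any
component $C$ of type $\la$. Part (b) follows from
Proposition~\ref{prop:split}(b).

\medskip\noindent
\textbf{Step 2:} proof of (c). The set $\B\otimes C$ is a union of components
of $\B^{\otimes(N+1)}$. By Proposition~\ref{prop:split}, $x=S_{w_0}b_\la$ is
the only strict word in $C$. Suffixes of strict words are strict, so the strict
words in $\B\otimes C$ are the words $(n+1-j)\otimes x$. Hence the highest
weight vectors of $\B\otimes C$ are the elements
\[
b_j=S_{w_0}\bigl((n+1-j)\otimes x\bigr),\qquad\wt b_j=\la+\ep_j.
\]
Moreover $\B\otimes C=\coprod_jC_j$, where $C_j$ is the component of $b_j$ and
has type $\la+\ep_j$.

Write $b_j=a\otimes c$. Then $c$ lies in the $\gl(n)$-component of $b_\la$.
Since $\te_ib_j=0$ for $i\in I$, the bracket rule gives $a=1$ and $\te_ic=0$
for $i\ge2$. Thus $\wt c=\la-\alpha_1-\dots-\alpha_{j-1}$, and $c$ is obtained
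from $b_\la$ by a product of $\tf_1,\dots,\tf_{j-1}$ in some order. Suppose
that some $\tf_i$ stands to the left of $\tf_{i-1}$ in this product, and take
the largest such $i$. Then $\tf_i$ commutes with all factors to its left, so
$\te_ic\ne0$, a contradiction. Hence $c=\tf_1\cdots\tf_{j-1}b_\la$.

\medskip\noindent
\textbf{Step 3:} proof of (d). By Proposition~\ref{prop:known},
$\ch(\V\otimes M)=2\dim M_\la\cdot\sum_jP_{\la+\ep_j}$. So (i) follows from
\eqref{eq:char}, with $M_j=(\V\otimes M)^{\la+\ep_j}$.

We prove (ii) and (iii) with $B_j=C_j$; then (iv) follows from Step 1. The
given crystal basis is standard, so we may assume that it is the one
constructed in Step 1. Then $M_j$, $L_j$ and $l_{a\otimes c}$ are the direct
sums of the corresponding objects for the copies of $Y$ and $\Pi Y$. Since
$\V\otimes\Pi Y=\Pi(\V\otimes Y)$, it suffices to treat $M=Y$.

In this case $X=\V\otimes Y$ is a submodule of $T=\V^{\otimes(N+1)}$, and
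$\LL\otimes L=\LL^{\otimes(N+1)}\cap X$. Hence $\ol X$ is the sum of the spaces
$l_a\otimes l_c^Y$ with $a\otimes c\in\B\otimes C$. By
Proposition~\ref{prop:split}(c),
\[
L_j/qL_j=\ol{M_j}\subset\ol X\cap\ol{T^{\la+\ep_j}}
=\bigoplus_{a\otimes c\in C_j}l_a\otimes l_c^Y.
\]
Summed over $j$, both sides have dimension $\dim X$, so all these inclusions
are equalities. This gives (ii), and Lemma~\ref{lem:arrows} gives (iii).
\end{proof}

\begin{remark}\label{rem:ungraded}
The theorem also holds if one admits ungraded lattices and subspaces, together
with inhomogeneous automorphisms. The modules considered remain semisimple when
the grading is forgotten, since the socle is a graded subspace. So the proofs
of Lemmas~\ref{lem:clifford}, \ref{lem:stable} and \ref{lem:unique} still
apply. The reduction in Step 3 is unaffected, because the signs in the action
on $\V\otimes M$ depend only on the grading of $\V$.
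\end{remark}

\begin{corollary}[{\cite[Corollary 4.7]{GJKKK}}]
Every $M\in\Oint$ has a crystal basis. Every crystal basis $(L,B,(l_b))$ of $M$
is a direct sum of standard crystal bases of highest weight submodules. In
particular, each component of $B$ is isomorphic to some $B(\la)$.
\end{corollary}

\begin{proof}
Existence follows from semisimplicity and Theorem~\ref{th:main}(a). For the
second assertion we use induction on $\dim M$. Let $\la$ be a maximal weight of
$M$. Write $M=M^\la\oplus M'$, so that $M'_\la=0$, and let $p$ be the
projection onto $M^\la$.

Apply Lemmas~\ref{lem:stable} and \ref{lem:clifford}(a) to
$L_\la/qL_\la=\bigoplus_{b\in B_\la}l_b$. This gives
$M^\la=\bigoplus_{b\in B_\la}M_b$. By Step 1 above and
Lemma~\ref{lem:clifford}(b), $M_b$ has a standard crystal basis whose lattice
$L_b$ satisfies $(L_b)_\la=L_\la\cap M_b$. By Lemma~\ref{lem:unique},
$L^0=\bigoplus_bL_b$ is contained in $L$. Theorem~\ref{th:main}(b) and
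\eqref{eq:kernel} show the following.
\begin{itemize}
\item[$(*)$] A nonzero weight vector of $L^0/qL^0$ killed by all raising
operators has weight $\la$.
\end{itemize}

Suppose that $p(L)\ne L^0$, and let $\mu$ be maximal with
$p(L)_\mu\ne L^0_\mu$. Then $\mu\ne\la$. Choose $v\in p(L)_\mu\setminus L^0$
with $qv\in L^0$. The raising operators send $v$ into $L^0$, so the class of
$qv$ contradicts $(*)$. Hence $p(L)=L^0$ and $L=L^0\oplus(L\cap M')$.

By Lemma~\ref{lem:unique}, the subspaces in the crystal basis of $M_b$ are the
$l_c$ with $c$ in the component of $b$. Let $B'$ be the union of the components
that do not meet $B_\la$. Then $p(l_c)=0$ for all $c\in B'$, since a
counterexample of maximal weight would contradict $(*)$. So
$(L\cap M',B',(l_c)_{c\in B'})$ is a crystal basis of $M'$, and the induction
hypothesis applies to it.
\end{proof}

\end{document}
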